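# Exact Generalization Error of the Gibbs Algorithm for Over-parameterized Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalization error of the Gibbs algorithm is known to be proportional to the symmetrized KL information between the hypothesis and the training set. We evaluate this quantity for over-parameterized deep ReLU networks with the standard Gaussian prior. With $n$ samples, width between $n^{1/2+\varepsilon}$ and $n^{1-\varepsilon}$, and sufficiently large constant depth, the limiting training and test errors are determined by a single-letter rate–distortion problem. The conditional law of the labels is arbitrary, and the inputs need only have positive correlation dimension. In particular, a random network that interpolates noisy labels has exactly the Cover–Hart nearest-neighbor risk, and it satisfies the feature calibration and agreement properties conjectured by Nakkiran and Bansal. Overfitting becomes possible at the mixability constant of the loss. For high-dimensional Gaussian inputs, the binary classification formulas hold at every depth, including one hidden layer.

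## I. Introduction

Predicting the test error of a network with more parameters than training samples is a central problem in statistical learning theory. Such a network can fit random labels [2], so its size and training error do not determine how well it generalizes. Information-theoretic and PAC-Bayesian arguments [3], [4] take the data into account, but they give only upper bounds.

For the Gibbs algorithm, Aminian, Bu, Toni, Rodrigues and Wornell [1] replaced such bounds by an identity. It involves the joint law of all the weights and all the samples, and they left its evaluation for over-parameterized models as an open direction. This paper carries out that evaluation for fully connected ReLU networks.

### A. Problem Formulation

Let $S=\{Z_i\}_{i=1}^n$ consist of i.i.d. copies of $Z=(X,Y)\sim P$, with $X\in\mathbb R^d$ and $Y\in\mathcal Y$. A network with $H$ hidden layers of width $k$ computes
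$$a^0=x,\qquad a^l=(A^la^{l-1}+b^l)_+,\qquad f_w(x)=A^{H+1}a^H+b^{H+1}\in\mathbb R^K .$$
Under the prior $\pi$, all parameters are independent centered Gaussians. Weights have variance $2/\text{fan-in}$ and biases have variance $1$.

The prediction is $h_w(x)=\sigma(f_w(x))\in\mathcal V$. The readout $\sigma$ is either *hard*, meaning $\sigma=\arg\max$ and $\mathcal V=\{1,\dots,K\}$, or *soft*, meaning continuous with dense range in $\mathcal V$. Softmax and clipping are soft readouts.

For a loss $\ell:\mathcal V\times\mathcal Y\to[0,\infty]$, the empirical and population risks are
$$L_{\rm e}(w,S)=\frac1n\sum_{i=1}^n\ell(h_w(X_i),Y_i),\qquad L_{\rm p}(w)=\mathbb E_Z\,\ell(h_w(X),Y).$$
Fix $\beta>0$ and put $\kappa=e^{-\beta\ell}$. The Gibbs algorithm with inverse temperature $\gamma=\beta n$ draws $W$ from
$$P_{W|S}(dw)=\frac1{\Xi_n}\prod_{i=1}^n\kappa(h_w(X_i),Y_i)\,\pi(dw),\tag{1}$$
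where $\Xi_n$ is the partition function. If $\Xi_n=0$, the output is arbitrary. For the 0–1 loss we also allow $\beta=\infty$, with $\kappa(v,y)=\mathbf 1\{v=y\}$. Then (1) is the prior conditioned on zero training error.

The expected generalization error is $\overline{\rm gen}=\mathbb E[L_{\rm p}(W)-L_{\rm e}(W,S)]$. We write $I$ for mutual information, $L$ for lautum information (the same KL divergence with its arguments exchanged), and $I_{\rm SKL}=I+L$. For bounded losses and finite $\beta$, [1, Theorem 1] gives
$$\overline{\rm gen}=I_{\rm SKL}(W;S)/\gamma.\tag{2}$$

**Assumption 1.** $\mathcal V$ and $\mathcal Y$ are compact metric spaces, $\kappa$ is continuous, and $\max_v\kappa(v,y)>0$ for every $y$.

**Assumption 2.** $P$ is fixed and $\|X\|\le1$. For some $s,C>0$, an independent copy $X'$ satisfies $\mathbb P(\|X-X'\|\le t)\le Ct^s$ for all $t>0$.

Assumption 2 covers bounded densities on the ball or on a compact submanifold, as well as many fractal measures. It places no restriction on $P_{Y|X}$.

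Our formulas involve the conditional rate–distortion problem
$$\min_{P_{V|X,Y}}\ I(V;Y|X)+\beta\,\mathbb E\,\ell(V,Y).\tag{3}$$
We call $(X,Y,V)$ an *optimal triple* if it attains the minimum. We write $\tilde Y$ for a second label drawn from $P_{Y|X}$, conditionally independent of $(Y,V)$ given $X$. All limits are as $n\to\infty$, and limits of random quantities are in probability.

### B. Contributions

The main result, Theorem 1, identifies the limiting behavior of (1) with that of an optimal triple. When the loss is bounded and the triple is unique, it gives
$$\overline{\rm gen}\ \longrightarrow\ \frac{I_{\rm SKL}(V;Y|X)}{\beta}.$$
The limit depends on the data, the loss and the temperature. Within the stated range it does not depend on the width or depth. We develop this result in three directions.

- In Section II, we locate the critical temperature for overfitting and obtain closed formulas for the 0–1 and cross-entropy losses (Corollaries 1–3).
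- In Section III, we determine the test error and the distribution of predictions of a random interpolating network (Corollary 4).
- In Section IV, we treat high-dimensional Gaussian inputs at every depth (Theorem 2).

### C. Motivations for the Over-parameterized Gibbs Algorithm

**Random interpolators:** Conditioning a random network on fitting the data is a standard way to separate the effect of the architecture from that of the optimizer [5], [6]. It is the case $\beta=\infty$ of (1).

**Tempered overfitting:** Networks that interpolate noisy labels typically have test error between the Bayes risk and chance [7]. Nakkiran and Bansal [8] conjectured that their predictions are distributed like fresh noisy labels, and proved a version of this for the nearest-neighbor rule.

**Cold posteriors:** With the cross-entropy loss, $\beta=1$ gives the Bayesian posterior. Values $\beta>1$ are often used in practice [9].

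### D. Other Related Work

**Bounds for over-parameterized Gibbs algorithms:** The closest work is that of Harel et al. [10]. They bound from above the risk of random interpolating threshold networks with binary weights, when the labels come from a noisy teacher network. For independent label flips of probability $p$, their bound is asymptotically $2p(1-p)$. Buzaglo et al. [6] treat noiseless narrow teachers, and Vaintrob and Hänni [11] study learnability under mean-field priors. Maurer, Mirzaei and Pontil [4] give data-dependent upper bounds at all temperatures. Worst-case limiting risks of Bayesian and description-length rules are studied in [12], [13].

**Exact asymptotics:** Rigorous formulas are known for single-layer models; see [14] and its references. For deep networks, [15] treats Gaussian inputs with a teacher drawn from the student's own prior. An approximate theory for width proportional to $n$ is developed in [16].

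**Earlier ideas used here:** The optimality conditions for (3) are classical [17]. Weissman and Ordentlich [18] showed that good lossy codes reproduce the optimal test channel, and Donoho [19] observed that such codes can act as posterior samplers. Our change of measure is a form of the planting argument [20], and Proposition 1(c) uses Walker's martingale [21]. Bounding the prior mass of interpolators by exhibiting a subnetwork follows [6], [10]. We also use digit extraction as in [22], Baum's memorization by thin slabs [23], and Frieze's combination of second moments with concentration [24].

To our knowledge, no earlier result determines the limiting test error of the Gibbs algorithm for a deep over-parameterized network under an arbitrary label distribution.

## II. Generalization Error of the Over-parameterized Gibbs Algorithm

Put $H_0=2\lceil4/s\rceil+5$. For example, $H_0=7$ if $X$ has a bounded density in dimension $d\ge4$.

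**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $n^{1/2+\varepsilon}\le k\le n^{1-\varepsilon}$ for some $\varepsilon>0$. Fix $H\ge H_0$ for a hard readout, or $H\ge41H_0/\varepsilon$ for a soft readout.*

*(i) Let $Q_w$ be the law of $(X,h_w(X))$ for a fresh input $X$. In any metric for weak convergence, the distance from $Q_W$ to the set of laws of $(X,V)$ under optimal triples tends to zero.*

*(ii) If $\ell$ is bounded and $\beta<\infty$, the distance from $(L_{\rm e}(W,S),L_{\rm p}(W))$ to the set of pairs $(\mathbb E\ell(V,Y),\mathbb E\ell(V,\tilde Y))$ given by optimal triples tends to zero.*

*(iii) If in addition the optimal triple is unique in law, then*
$$\overline{\rm gen}\to\frac{I_{\rm SKL}(V;Y|X)}\beta,\qquad\frac{I(W;S)}n\to I(V;Y|X),\qquad\frac{L(W;S)}n\to L(V;Y|X).$$

**Sketch of Proof:** For every prior, $-n^{-1}\log\Xi_n$ is asymptotically at least the value of (3). A change of measure shows that any prior attaining this bound satisfies (i)–(iii).

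To see that the Gaussian prior attains it, we prescribe only $O(k)$ parameters, which has prior probability $e^{-o(n)}$. These parameters make the network hash its input to a few entries of one of its own unconstrained weight matrices. Since $n\ll k^2$, almost all training points read different entries. The network thus obtains independent Gaussian variables at these points, and uses them to imitate the optimal randomized predictor. This construction serves only to bound $\Xi_n$; the conclusions concern the full posterior. Appendices A and B contain the complete proof. ∎

Thus the network behaves like $V$ on training and test inputs alike. On a training input its prediction is coupled to the label through the optimal channel. On a test input it is conditionally independent of the label.

### A. General Properties

**Role of over-parameterization:** The network has $\Theta(k^2)$ parameters, and the exponent $1/2$ in Theorem 1 is sharp. For binary classification with $k\le n^{1/2-\varepsilon}$, the VC dimension is $O(k^2\log k)=o(n)$ by [22], so the generalization error vanishes.

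**Critical temperature:** A loss is *$\beta$-mixable* [25] if, for every probability measure $Q$ on $\mathcal V$, some $v$ satisfies $e^{-\beta\ell(v,y)}\ge\int e^{-\beta\ell(v',y)}Q(dv')$ for all $y$. Mixability is a known sufficient condition for fast learning rates [26]. Here it also marks the onset of overfitting.

**Corollary 1** (proved in Appendix C). *In Theorem 1, let $\mathcal Y$ be finite, $\ell$ bounded and $\beta<\infty$. If $\ell$ is $\beta'$-mixable for some $\beta'>\beta$, both risks converge to the Bayes risk. If $\ell$ is not $\beta$-mixable, there is a label distribution for which $\liminf\overline{\rm gen}>0$.*

### B. Example: Classification

Write $p_y(x)=\mathbb P(Y=y|X=x)$, and let
$$R_{\rm NN}=1-\mathbb E\sum_yp_y(X)^2 .$$
This is the limiting risk of the nearest-neighbor rule, and it is at most twice the Bayes risk [27].

**Corollary 2** (proved in Appendix C). *In Theorem 1, take two labels $\pm1$, the hard readout and the 0–1 loss. Put $\mu=\mathbb E[Y|X]$ and $t=\tanh(\beta/2)$. For every $\beta\in(0,\infty]$,*
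$$L_{\rm e}\to\frac{1-\mathbb E\max(|\mu|,t)}2,\qquad L_{\rm p}\to\frac{1-\mathbb E\min(|\mu|,\mu^2/t)}2,\qquad\overline{\rm gen}\to\frac12\,\mathbb E\Big(t-\frac{\mu^2}t\Big)_+ .$$

For purely random labels, the generalization error tends to $t/2$. For noiseless labels, the same network has vanishing test error at every temperature. If labels are flipped with probability $p<1/2$, the limiting test error equals $p$ for $\beta\le\log\frac{1-p}p$, and then increases to $2p(1-p)$.

**Corollary 3** (proved in Appendix C). *In Theorem 1, take $K$ labels, the softmax readout and $\ell(v,y)=-\log v_y$. If $\beta<1$, the training and test misclassification rates both converge to the Bayes error. If $1<\beta<\infty$, they converge to $0$ and $R_{\rm NN}$, respectively.*

In this limit, every posterior colder than the Bayesian one memorizes the label noise.

## III. Behavior at Zero Temperature

We now consider a network drawn from the prior and conditioned on classifying every training point correctly.

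**Corollary 4** (proved in Appendix C). *In Theorem 1, take $K$ labels, the hard readout, the 0–1 loss and $\beta=\infty$.*

*(a) The test error $L_{\rm p}(W)$ converges to $R_{\rm NN}$.*

*(b) For every deterministic sequence of measurable $\psi_n:\mathbb R^d\times\mathcal Y\to[0,1]$,*
$$\mathbb E_X\psi_n(X,h_W(X))-\mathbb E\,\psi_n(X,Y)\to0 .$$

*(c) If $W'$ is drawn independently using an independent training set, then $\mathbb P_X(h_W(X)\ne h_{W'}(X))\to R_{\rm NN}$.*

*(d) Let $\hat p^{\,j}(x)$ be the law of $h_w(x)$ under the posterior given the first $j$ samples, with the same width $k$. Then*
$$\frac1n\sum_{j=0}^{n-1}\mathbb E_X\|\hat p^{\,j}(X)-p(X)\|_1\to0 .$$

Parts (b) and (c) are the feature calibration and agreement properties of [8]. By (d), the posterior majority vote approaches the Bayes error for all but a vanishing fraction of sample sizes.

**Remark 1 (Previous Results).** The proof shows that $n^{-1}D(P_{W|S}\|\pi)\to-\mathbb E\log p_Y(X)$. The PAC-Bayes-kl bound with prior $\pi$ therefore converges to $1-\exp\mathbb E\log p_Y(X)$. By Jensen's inequality, this strictly exceeds the true error $1-\mathbb E\,p_Y(X)$ unless $p_Y(X)$ is constant.

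## IV. High-Dimensional Inputs

In high dimension, one layer of random ReLU units already supplies the independent noise that the proof needs.

**Theorem 2** (proved in Appendix D). *Let $X\sim\mathcal N(0,I_d)$ and $Y\in\{\pm1\}$, with $\mathbb E[Y|X]=\mu_0(U^\top X)$. Here $U$ has a fixed number of orthonormal columns, and $\mu_0$ is any fixed measurable function into $[-1,1]$. Fix $H\ge1$, and use the hard readout and the 0–1 loss. Suppose that, for some $\varepsilon>0$,*
$$d+k\le n^{1-\varepsilon},\qquad d\cdot\min(d,k)\ge n^{1+\varepsilon}.$$
*Then the conclusions of Corollaries 2 and 4 hold.*

When $k\le d$, the network has $\Theta(kd)$ parameters. Up to factors $n^\varepsilon$, the theorem then covers every sample size between the input dimension and the number of parameters.

## V. Conclusion

We have shown that the Gibbs algorithm on an over-parameterized ReLU network acts as an optimal lossy code for the labels given the inputs. This turns identity (2) into a single-letter formula, and determines the test error even under exact interpolation.

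The results are asymptotic and concern exact samples from (1). They do not address how quickly Langevin dynamics reaches that distribution. The transition at $k\asymp\sqrt n$, and widths of order $n$ or larger, lie outside our analysis.

## Appendix A: General Priors

### A. The Rate–Distortion Problem

Let $\mathcal Q$ be the set of probability measures $Q(dx,dv)=P_X(dx)Q_x(dv)$. It is weakly compact. Since the first marginal is fixed, Lusin's theorem shows that $Q\mapsto\int\varphi\,dQ$ is continuous whenever $\varphi$ is bounded, measurable in $x$ and continuous in $v$. Define
$$m_Q(x,y)=\int\kappa(v,y)Q_x(dv),\qquad\Phi(Q)=\mathbb E\log m_Q(Z),\qquad\Phi^*=\sup_{\mathcal Q}\Phi .$$
By Assumption 1 and compactness, some finitely supported $Q^0$ on $\mathcal V$ satisfies $\inf_y\int\kappa(v,y)Q^0(dv)>0$. Hence $\Phi^*>-\infty$.

**Lemma 1.** *The set $\mathcal Q^*$ of maximizers is nonempty and compact. All maximizers have the same function $m_Q=m$, $P$-almost everywhere, and*
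$$\mathbb E[m_Q(Z)/m(Z)]\le1\quad\text{for every }Q\in\mathcal Q.\tag{4}$$
*The value of (3) is $-\Phi^*$. Its minimizers are the channels $\kappa(v,y)Q_x(dv)/m(x,y)$ with $Q\in\mathcal Q^*$, and under such a channel $(X,V)\sim Q$.*

*Proof.* We have $\Phi(Q)=\inf_\psi\mathbb E[\psi m_Q-\log\psi-1]$, over measurable $\psi$ bounded away from $0$ and $\infty$. So $\Phi$ is upper semicontinuous, and $\mathcal Q^*$ is nonempty and compact. Strict concavity of the logarithm gives uniqueness of $m$. Comparing a maximizer $Q^*$ with $(1-u)Q^*+uQ$ gives $u^{-1}\mathbb E\log(1+u(m_Q/m-1))\le0$. Fatou's lemma yields (4) as $u\downarrow0$.

For any channel, $I(V;Y|X)=\min_Q\mathbb E\,D(P_{V|X,Y}\|Q_X)$. When this is finite, the only minimizer is the law of $(X,V)$. For fixed $Q$ with $\Phi(Q)>-\infty$, the Gibbs variational principle shows that $\mathbb E\,D(P_{V|X,Y}\|Q_X)-\mathbb E\log\kappa(V,Y)$ has minimum $-\Phi(Q)$, attained only by the channel $\kappa Q_x/m_Q$. Minimizing in both orders proves the remaining claims. ∎

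### B. A Change of Measure

Define
$$r_w(x,y)=\frac{\kappa(h_w(x),y)}{m(x,y)},\qquad\Lambda_j=\int\prod_{i\le j}r_w(Z_i)\,\pi(dw).$$
By (4), $\mathbb E\,r_w(Z)\le1$ for every $w$, so $\mathbb E\Lambda_n\le1$. Call a sequence of priors *saturating* if $n^{-1}\log\Lambda_n\to0$. By Markov's inequality and the law of large numbers, it suffices that
$$\mathbb P\big(\log\Xi_n\ge n(\Phi^*-\delta)\big)\to1\quad\text{for every }\delta>0.\tag{5}$$

In the next proposition, $P$ may depend on $n$.

**Proposition 1.** *Suppose the priors are saturating. Let $\varphi_n(w,z)$ and $\psi_n(z)$ be deterministic measurable functions into $[0,1]$. Let $\bar r_j(z)$ be the posterior mean of $r_w(z)$ given the first $j$ samples. Then:*

*(a) $\frac1n\sum_i\varphi_n(W,Z_i)-\mathbb E_Z[r_W(Z)\varphi_n(W,Z)]\to0$.*

*(b) $\mathbb E_Z[\psi_n(Z)(r_W(Z)-1)]\to0$.*

*(c) $\frac1n\sum_{j<n}\mathbb E_Z\big(\sqrt{\bar r_j(Z)}-1\big)^2\to0$.*

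*Proof.* Let $\mathcal B$ be the event that the difference in (a) exceeds $u$ in absolute value. The posterior has density $\Lambda_n^{-1}\prod_ir_w(Z_i)$ with respect to $\pi$. Therefore
$$\mathbb P(\mathcal B,\ \Lambda_n\ge e^{-nu^2})\le e^{nu^2}\int\mathbb E_S\Big[\mathbf 1_{\mathcal B}(w,S)\prod_ir_w(Z_i)\Big]\pi(dw).$$
For each $w$, the measure $r_wP$ has mass at most one. Complete it to a probability measure by adding a point at which $\varphi_n=0$. Hoeffding's inequality then bounds the inner expectation by $2e^{-2nu^2}$. This proves (a).

For (b), apply (a) with $\varphi_n(w,z)=\psi_n(z)$. The same empirical average is also close to $\mathbb E\psi_n(Z)$, by Hoeffding's inequality under $P$.

For (c), note that $\Lambda_{j+1}=\Lambda_j\bar r_j(Z_{j+1})$. Thus $M_n=\sqrt{\Lambda_n}/\prod_{j<n}\mathbb E_Z\sqrt{\bar r_j}$, set to zero if $\Lambda_n=0$, has mean at most one. Since $\mathbb E_Z\bar r_j\le1$,
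$$\frac12\sum_{j<n}\mathbb E_Z(\sqrt{\bar r_j}-1)^2\le-\sum_{j<n}\log\mathbb E_Z\sqrt{\bar r_j}=\log M_n-\frac12\log\Lambda_n .$$
Markov's inequality and saturation finish the proof. ∎

### C. Proof of Theorem 1 from (5)

Apply Proposition 1(b) to $\psi m$, where $\psi$ is any fixed measurable function into $[0,1]$. This gives $\mathbb E_Z[\psi(m_{Q_W}-m)]\to0$. If $Q\notin\mathcal Q^*$, some such $\psi$ makes $|\mathbb E[\psi(m_{Q'}-m)]|$ bounded away from zero for all $Q'$ near $Q$. Finitely many of these neighborhoods cover the complement of any open neighborhood of $\mathcal Q^*$. This proves (i).

Now let $\ell$ be bounded and $\beta<\infty$, so that $m$ is bounded away from zero. The functionals
$$Q\mapsto\mathbb E\int\ell(v,Y)\frac{\kappa(v,Y)}{m(Z)}Q_X(dv),\qquad Q\mapsto\mathbb E\int\ell(v,Y)Q_X(dv)$$
are continuous. At $Q_W$, the first is $L_{\rm e}(W,S)+o(1)$ by Proposition 1(a), and the second is $L_{\rm p}(W)$. On $\mathcal Q^*$ they equal $\mathbb E\ell(V,Y)$ and $\mathbb E\ell(V,\tilde Y)$. This proves (ii).

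The law of $(X,Y,V)$ has density $\kappa/m$ with respect to that of $(X,\tilde Y,V)$. The terms $\log m$ cancel in the symmetrized divergence, so
$$I_{\rm SKL}(V;Y|X)=\beta\big(\mathbb E\ell(V,\tilde Y)-\mathbb E\ell(V,Y)\big).\tag{6}$$
Bounded convergence gives the first limit in (iii). It also gives
$$\frac1n\mathbb E\,D(P_{W|S}\|\pi)=-\beta\,\mathbb EL_{\rm e}-\frac1n\mathbb E\log\Xi_n\to-\beta\,\mathbb E\ell(V,Y)-\Phi^*=I(V;Y|X).$$
Let $\rho=dP_W/d\pi$. Then $\mathbb E[\rho(W)\Lambda_n]=\int\rho(w)(\mathbb Er_w)^n\pi(dw)\le1$. Jensen's inequality gives $D(P_W\|\pi)\le-\mathbb E\log\Lambda_n=o(n)$. Since $I(W;S)=\mathbb ED(P_{W|S}\|\pi)-D(P_W\|\pi)$, the second limit follows. The third follows from (2). ∎

## Appendix B: Deep Networks Are Saturating

### A. Preliminaries

Divide each parameter by its prior standard deviation, and call the resulting coordinates $\omega$ *standardized*.

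**Lemma 2.** *Fix $H$, $K$ and $C$, and let $d,k\le n$. Let $\omega^\circ$ have all coordinates in $[-n,n]$. Form $\omega$ by resampling a set $\mathcal P$ of its coordinates from the prior. With probability at least*
$$\exp\big(-\|\omega^\circ_{\mathcal P}\|^2-O(|\mathcal P|\log n)\big),$$
*we have $\|f_\omega(x)-f_{\omega^\circ}(x)\|\le n^{-C}$ for all $\|x\|\le n$.*

*Proof.* On the cube with coordinates in $[-2n,2n]$, induction over layers shows that $\omega\mapsto f_\omega(x)$ is $n^{C'}$-Lipschitz for the supremum norm, with $C'$ fixed. It suffices that each resampled coordinate lie within $u=n^{-C-C'}$ of its target $\omega_j^\circ$. For one coordinate, this has probability at least $2u(2\pi)^{-1/2}\exp(-(\omega_j^\circ)^2-u^2)$. ∎

We also use Hornik's theorem [28]. One-hidden-layer networks with a bounded, continuous, nonconstant activation are dense in the continuous functions on any compact set, and in $L^2$ of any finite measure. We apply it to the ramp $u_+-(u-1)_+$.

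**Lemma 3.** *Under Assumptions 1 and 2, for each $\delta>0$ there are continuity points $o_1,\dots,o_J$ of $\sigma$, and one-hidden-layer ReLU networks $\theta_1<\dots<\theta_{J-1}$ on the unit ball, with the following property. For $\theta_0=-\infty$, $\theta_J=\infty$ and $T\sim\mathcal N(0,1)$, the function*
$$g(x,y)=\sum_j\mathbb P\big(\theta_{j-1}(x)<T\le\theta_j(x)\big)\,\kappa(\sigma(o_j),y)$$
*is bounded away from zero and satisfies $\mathbb E\log g(Z)\ge\Phi^*-\delta$.*

*Proof.* The images of the continuity points of $\sigma$ are dense in $\mathcal V$, so we may take $Q^0$ supported on them. Replace $Q^*\in\mathcal Q^*$ by $(1-u)Q^*+uQ^0$. This lowers $\Phi$ by at most $-\log(1-u)$. Keeping the component $uQ^0$ fixed bounds $m_Q$ away from zero, so the logarithm is Lipschitz during the following approximations.

By uniform continuity of $\kappa$, round $Q^*$ to a fine finite net $\{\sigma(o_j)\}$ containing the support of $Q^0$. Approximate the resulting probability vector in $L^1(P_X)$ by a continuous, strictly positive one. Let $q_j(x)$ be the weights of the final mixture. The Gaussian quantiles of $q_1+\dots+q_j$ are continuous in $x$ and strictly increasing in $j$. Approximate them uniformly by networks $\theta_j$. Each step changes $\Phi$ by an arbitrarily small amount. ∎

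### B. Proof of (5)

Fix $\delta$ and the objects in Lemma 3. Constants below may depend on them, but not on $n$ or $k$. Put
$$r=\lceil4/s\rceil,\qquad B=\lceil1/\varepsilon\rceil,\qquad N=\lfloor k/(20B)\rfloor .$$
By Assumption 2, all pairs of training inputs are more than $N^{-r}$ apart, except with probability $O(n^2N^{-4})=o(1)$. Fix a sample with this property.

**Step 1: Addresses.** Draw $u$ uniformly from $[0,1/d]^d$ and, independently, $\tau$ uniformly from $[0,1]$. Define
$$t_0(x)=u\cdot x+\tau,\qquad t_j(x)=\operatorname{frac}(Nt_{j-1}(x)),\qquad\alpha(x)=\lfloor Nt_r(x)\rfloor .$$
If $\alpha(X_i)=\alpha(X_{i'})$, then $N^ru\cdot(X_i-X_{i'})$ is within $1/N$ of an integer. For $i\ne i'$, condition on all coordinates of $u$ except one where $|X_i-X_{i'}|$ is largest. The last expression is then uniform on an interval of length at least $d^{-3/2}$. So the collision probability is $O(1/N)$.

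Take $2B$ independent copies $\alpha_1,\dots,\alpha_B,\alpha'_1,\dots,\alpha'_B$. Let $\xi$ be a matrix with rows and columns indexed by $\{1,\dots,B\}\times\{0,\dots,N-1\}$. Say that $x$ *reads* the $B^2$ entries in the sum
$$T(x)=\frac1B\sum_{b,b'}\xi\big[(b,\alpha_b(x)),(b',\alpha'_{b'}(x))\big].$$
An entry is *private* if exactly one training input reads it. A training input is *clean* if all its entries are private.

For given $i,b,b'$, the corresponding entry of $X_i$ fails to be private with probability $O(n/N^2)=O(n^{-2\varepsilon})$. The $B$ events with $b=b'$ are independent. Also, each $t_j(X_i)$ is uniform modulo one. By Markov's inequality and union bounds, for large $n$ we can fix the addresses so that:

1. All but at most $n^{1-\varepsilon}$ training inputs are clean.
2. Every training input has a private entry.
3. For all $2B$ copies, every $t_j(X_i)$ with $0\le j\le r$ is at least $n^{-3}$ from $N^{-1}\mathbb Z$.

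**Step 2: A subnetwork.** Suppose $\|\xi\|_\infty\le n$. We describe a set of *active* units by their values on the training inputs. Weights between active units are zero unless specified.

Outside the excluded intervals in property 3, the maps $\operatorname{frac}(Nt)$, $\lfloor Nt\rfloor$ and $\lfloor Nt\rfloor^2$ on $[-1,2]$ agree with continuous piecewise linear functions having at most $7N$ common breakpoints. Each stage of the address computation therefore uses a layer of at most $2B(7N+1)$ units followed by a layer of $O(1)$ units. Layer $2r+2$ holds all the addresses and their squares. Another $O(1)$ units per layer compute and carry the $\theta_j(x)$, shifted by a constant to be nonnegative. Values needed later are copied forward with weight one.

Put $\eta=n^{-3}$. Layer $2r+3$ contains the selectors
$$e_{b',c}=\eta\big(1-(\alpha'_{b'}(x)-c)^2\big)_+=\eta\,\mathbf 1\{\alpha'_{b'}(x)=c\}.$$
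Layer $2r+4$ contains, for every row $(b,a)$ of $\xi$, the unit
$$\Big(\sum_{b',c}\xi[(b,a),(b',c)]\,e_{b',c}+\eta Bn\big(1-3(\alpha_b(x)-a)^2\big)\Big)_+ .$$
Both preactivations are affine in the preceding layer, because the squared addresses are available. The second unit vanishes unless $a=\alpha_b(x)$, in which case its preactivation is nonnegative. These units therefore sum to $\eta B(T(x)+Bn)$.

Layer $2r+5=H_0$ contains $(n(T-\theta_j))_+$ and $(n(T-\theta_j)-1)_+$ for $1\le j<J$. Write $\chi_j$ for their difference. Any later hidden layers copy these units, and the output is $o_1+\sum_j(o_{j+1}-o_j)\chi_j$. It equals $o_j$ whenever
$$T(x)\in I_j(x):=[\theta_{j-1}(x)+1/n,\ \theta_j(x)].$$

For large $n$, each layer has at most $k$ active units. All parameters are at most $n^6$ in absolute value, and all activations are at most $n^3$. Apart from $\xi$, the weights entering layer $2r+4$ are at most $1$ in absolute value.

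**Step 3: Prior probability.** By positive homogeneity, we may multiply the active units of layer $l$ by any $\lambda_l>0$. Take $\lambda_0=1$ and $\lambda_l=n^{-10}\lambda_{l-1}$ for $l\le H_0$, except that $\lambda_{2r+4}=\sqrt{2/k}\,\lambda_{2r+3}$. Then $\xi$ is exactly a block of standardized weights. The other standardized parameters of the subnetwork up to layer $H_0$ lie in $[-1,1]$, and its activations there are at most $n^{-7}$.

Give every inactive unit bias $-1$, and give inactive first-layer units zero incoming weights. Up to layer $H_0$, all inactive units then vanish on the training inputs, for any values in $[-n,n]$ of their remaining standardized weights. Beyond layer $H_0$, set all weights from inactive units to active units or outputs to zero.

For a hard readout, continue with ratio $n^{-10}$ through the output layer. The output is multiplied by at least $n^{-10(H+1)}$, which does not affect its argmax.

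For a soft readout, $\lambda_{H_0}\ge n^{-10H_0}$ and at least $40H_0/\varepsilon$ layers remain. A common ratio in $[1,n^{\varepsilon/4}]$ therefore restores the output scale to one. This uses $O(1)$ standardized weights of size $O(\sqrt k\,n^{\varepsilon/4})$.

Let $\mathcal P$ contain all the parameters that we have specified, including zeros but excluding $\xi$. The block $\xi$ is the only connection between two groups of more than $O(1)$ active units. Hence
$$|\mathcal P|=O(k),\qquad\|\omega^\circ_{\mathcal P}\|^2=O(kn^{\varepsilon/2})=o(n).$$
Apply Lemma 2, conditionally on the other parameters, with accuracy $1/n$ times the output scale. The unspecified parameters other than $\xi$ all lie in $[-n,n]$ with probability $1-o(1)$. By continuity of $\sigma$ at the $o_j$,
$$\Xi_n\ge e^{-o(n)}\,\mathbb E_\xi\Big[\mathbf 1\{\|\xi\|_\infty\le n\}\prod_{i=1}^n\sum_j\mathbf 1\{T(X_i)\in I_j(X_i)\}\big(\kappa(\sigma(o_j),Y_i)-o(1)\big)_+\Big],\tag{7}$$
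where $\xi$ has independent standard Gaussian entries.

**Step 4: Integration over $\xi$.** The expectation in (7) factors over the entries of each clean input, the entries read by the other inputs, and the unread entries. The unread entries contribute $1-o(1)$. For a clean input, $T(X_i)$ is standard Gaussian, so its factor is at least $g(Z_i)-o(1)$, uniformly in $i$.

For each remaining input, choose one private entry and an index $j$ with $\kappa(\sigma(o_j),Y_i)\ge\inf g$. Restrict all other entries read by these inputs to $[-1,1]$. This has probability at least $e^{-O(n^{1-\varepsilon})}$. Each $I_j(x)$ contains an interval of fixed positive length within a fixed bounded range. So, conditionally, the chosen private entries independently place $T(X_i)$ in $I_j(X_i)$, while staying bounded, with probability at least a positive constant. These inputs contribute at least $e^{-O(n^{1-\varepsilon})}$ in total.

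Since $g\le1$, we obtain $\log\Xi_n\ge\sum_i\log g(Z_i)-o(n)$. Lemma 3 and the law of large numbers give (5), which completes the proof of Theorem 1. ∎

## Appendix C: Proofs of the Corollaries

*Proof of Corollary 1.* Let $R^*$ be the Bayes risk. Deterministic predictors show that $\Phi^*\ge-\beta R^*$. If $\ell$ is $\beta'$-mixable with $\beta'>\beta$, Jensen's inequality gives
$$\Phi(Q)\le\frac\beta{\beta'}\,\mathbb E\log\int e^{-\beta'\ell(v,Y)}Q_X(dv)\le-\beta R^* .$$
For a maximizer, equality forces $\ell(\cdot,Y)$ to be $Q_X$-almost surely constant. Then $\kappa/m=1$, and both limiting risks equal $-\Phi^*/\beta=R^*$.

Now suppose $\ell$ is not $\beta$-mixable. Let $\mathcal C$ be the convex hull of the compact set of vectors $\kappa(v,\cdot)$. There are $m^\circ\in\mathcal C$ and $u>0$ such that no $\kappa(v,\cdot)$ dominates $m^\circ-u$ coordinatewise. Let $\bar m$ maximize $\sum_y\log(m'_y-m^\circ_y+u)$ over those $m'\in\mathcal C$ with $m'>m^\circ-u$. Then $\bar m$ is not of the form $\kappa(v,\cdot)$.

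The first-order condition gives numbers $c_y>0$ with $\sum_yc_y(m'_y-\bar m_y)\le0$ on $\mathcal C$. Take $Y$ independent of $X$, with $p_y\propto c_y\bar m_y$. Then $\sum_yp_ym'_y/\bar m_y\le1$ on $\mathcal C$, so $m(x,\cdot)=\bar m$ by Jensen's inequality. By (6), the gap between the two risks of an optimal triple can vanish only if $\kappa(V,\cdot)=\bar m$ almost surely, which is impossible. The gap is continuous on the compact set $\mathcal Q^*$, so Theorem 1(ii) finishes the proof. ∎

*Proof of Corollary 2.* We have $\kappa(v,y)=c(1+tvy)$ with $c=(1+e^{-\beta})/2$. If $Q_x$ has mean $\tau(x)$, then $m_Q=c(1+t\tau y)$. The maximizing $\tau$ is $\mu/t$ clipped to $[-1,1]$. Proposition 1(b), applied to $\psi m$, gives
$$\mathbb E_Z\Big[\psi(Z)\Big(\mathbf 1\{h_W(X)\ne Y\}-\frac{1-\tau Y}2\Big)\Big]\to0\tag{8}$$
for deterministic $\psi$ with values in $[0,1]$. Taking $\psi=1$ gives $L_{\rm p}\to(1-\mathbb E[\tau\mu])/2$, as claimed.

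For $\beta=\infty$, the training error is zero with probability tending to one. For $\beta<\infty$, Proposition 1(a) and (8) with $\psi=e^{-\beta}/m$ give
$$L_{\rm e}\to\mathbb E\Big[\frac{1-t}{1+t\tau Y}\cdot\frac{1-\tau Y}2\Big].$$
Conditionally on $X$, the expectation is $(1-t)/2$ if $|\mu|<t$, and $(1-|\mu|)/2$ otherwise. ∎

*Proof of Corollary 3.* Here $\kappa(v,y)=v_y^\beta$ satisfies Assumption 1. Write $h=h_W(X)$ and $p=p(X)$.

Let $\beta<1$, and let $\bar v$ be the mean of $Q_x$. Then
$$\sum_yp_y\log m_Q(x,y)\le\beta\sum_yp_y\log\bar v_y\le\beta\sum_yp_y\log p_y,$$
with equality throughout only for $Q_x=\delta_{p(x)}$. Theorem 1(i) gives $\mathbb E_X\|h-p\|_1\to0$, so the test error converges to the Bayes error. By Proposition 1(a), the training error is $\mathbb E_X\sum_{y\ne\arg\max h}p_y^{1-\beta}h_y^\beta+o(1)$, which has the same limit.

Let $\beta>1$. Then $\sum_ym_Q(x,y)\le1$, with equality only if $Q_x$ is supported on the vertices of the simplex. The unique maximizer therefore puts mass $p_y(x)$ on vertex $y$, and $m(x,y)=p_y(x)$. Theorem 1(i) gives $\mathbb E_X(1-\max_yh_y)\to0$ and $\mathbb E_Zh_Y\to1-R_{\rm NN}$. These imply the test error limit. By Proposition 1(a), the training error is at most $\mathbb E_X(1-\max_yh_y)+o(1)$. ∎

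*Proof of Corollary 4.* Here $m(x,y)=p_y(x)$, so
$$\mathbb E_Z[r_w\psi]=\mathbb E_X\big[\psi(X,h_w(X))\,\mathbf 1\{p_{h_w(X)}(X)>0\}\big].$$
Proposition 1(b) with $\psi=1$ shows that the indicator has mean tending to one at $w=W$. With $\psi=\psi_n$ it then gives (b). Part (a) is the choice $\psi_n(x,y)=p_y(x)$.

Since (b) holds for every sequence, its convergence is uniform over deterministic test functions. We may therefore condition on $W'$ and take $\psi_n(x,y)=\mathbf 1\{y\ne h_{W'}(x)\}$. Together with (a), this proves (c).

Finally, $\bar r_j(x,y)=\hat p^{\,j}_y(x)/p_y(x)$. Cauchy–Schwarz gives
$$\|\hat p^{\,j}-p\|_1\le2\sum_{y:p_y>0}|\hat p^{\,j}_y-p_y|\le4\Big(\sum_{y:p_y>0}\big(\sqrt{\hat p^{\,j}_y}-\sqrt{p_y}\big)^2\Big)^{1/2}.$$
So (d) follows from Proposition 1(c). ∎

## Appendix D: Proof of Theorem 2

The proofs of Corollaries 2 and 4 use only Proposition 1 and the explicit form of $m$. The law of $(U^\top X,Y)$, and hence that of $m(Z)$, does not depend on $n$. It therefore suffices to prove (5).

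**Step 1: A randomized predictor.** Fix $\delta_0>0$, and let $T\sim\mathcal N(0,1-2/\pi)$. Mix the optimal $Q_x$ with a small multiple of the uniform law. The result is the law of $\operatorname{sign}(\theta(U^\top x)+T)$ for a bounded measurable $\theta$.

The value of $\Phi$ is continuous in $\theta\in L^2$, because the logarithmic derivative of the Gaussian distribution function grows at most linearly. By [28], we may take $\theta$ to be a fixed bounded one-hidden-layer ReLU network. For a large constant $M$, set
$$G(u,z)=e^{-\beta}+(1-e^{-\beta})\min\big\{1,\big(My(\theta(U^\top x)+u)-1\big)_+\big\},\qquad g(z)=\mathbb E\,G(T,z).$$
These choices can be made so that $c_0\le g\le1$ for some $c_0>0$, and $\mathbb E\log g(Z)\ge\Phi^*-\delta_0$. Note that $G(u,z)\le\kappa(\operatorname{sign}f,y)$ whenever $|f-\theta(U^\top x)-u|\le1/M$.

**Step 2: Noise from the first layer.** Let $N=2\lfloor\min(d,k)/4\rfloor$. For large $n$, the hypotheses give $N\ge n^{2\varepsilon}/4$, $Nd\ge n^{1+\varepsilon}/4$ and $d\ge\sqrt n$. Let $A$ have $N$ independent rows $A_j\sim\mathcal N(0,I_d/d)$, and put
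$$T_A(x)=\frac1{\sqrt N}\sum_{j=1}^N(-1)^j\big(|A_j\cdot x|-\sqrt{2/\pi}\,\|A_j\|\big),\qquad R_A(z)=\frac{G(T_A(x),z)}{g(z)} .$$
For fixed $x$, the $A_j\cdot x$ are i.i.d. $\mathcal N(0,\|x\|^2/d)$. The contribution of the norms to $T_A$ has mean zero and variance at most $1/d$. Pair consecutive terms and apply the Berry–Esseen theorem in Wasserstein distance. Since $G$ is Lipschitz in $u$, this gives
$$\mathbb E_Z\big|\mathbb E_AR_A(Z)-1\big|=O(N^{-1/2}).\tag{9}$$

The set $\mathcal G=\{\|A\|_{\rm op}\le3,\ \min_j\|A_j\|\ge1/2\}$ has probability $1-e^{-\Omega(d)}$. For $A,A'\in\mathcal G$, put $\Delta=\|A-A'\|_F/\sqrt N\le6$. We claim that
$$\mathbb E_X(T_A-T_{A'})^2\le C\Delta.\tag{10}$$

Let $\zeta_A(x)$ have coordinates $(-1)^j\operatorname{sign}(A_j\cdot x)$, so that $\nabla T_A=A^\top\zeta_A/\sqrt N$. Each $T_A$ is centered in $X$. The Gaussian Poincaré inequality bounds the left side of (10) by
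$$\frac2N\mathbb E_X\|A^\top(\zeta_A-\zeta_{A'})\|^2+\frac2N\mathbb E_X\|(A-A')^\top\zeta_{A'}\|^2 .$$
The $j$th signs differ with probability $\angle(A_j,A'_j)/\pi\le C\|A_j-A'_j\|$. So the first term is at most $C\Delta$.

For the second term, let $\Sigma$ be the Gram matrix of the normalized rows of $A'$. Then $\|\Sigma\|_{\rm op}\le36$. Up to conjugation by signs, $\zeta_{A'}$ has covariance $\frac2\pi\arcsin\Sigma$, taken entrywise. This is a convex combination of entrywise powers of $\Sigma$, each of which has norm at most $36$ by Schur's inequality. The second term is thus at most $72\Delta^2$, which proves (10).

**Step 3: Concentration.** Put $\delta=n^{-\varepsilon/8}$. For measurable $0\le\varphi\le1/c_0$, let $F(A)=\mathbb E_Z[\varphi(Z)(R_A(Z)-1)]$. This function is uniformly bounded, and has mean $o(\delta)$ by (9). Hence $\mathcal D=\{A\in\mathcal G:F(A)\le\delta/2\}$ has probability at least $c\delta$.

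By (10), every $A\in\mathcal G$ with $F(A)>\delta$ is at distance at least $c\delta^2\sqrt{Nd}$ from $\mathcal D$ in standardized coordinates. The standard Gaussian measures of two sets at distance $u$ have product at most $e^{-u^2/4}$ [29]. Applying the same argument to $-F$, we obtain, for large $n$ and uniformly in $\varphi$,
$$\mathbb P_A(A\in\mathcal G,\ |F(A)|>\delta)\le\exp(-n^{1+\varepsilon/4}).\tag{11}$$

**Step 4: Second moment.** Define
$$\mathcal G'=\{A\in\mathcal G:|\mathbb E_ZR_A-1|\le\delta\},\qquad\Gamma(S)=\mathbb E_A\Big[\mathbf 1_{\mathcal G'}\prod_iR_A(Z_i)\Big].$$
By (11) with $\varphi=1$, we have $\mathbb E\Gamma\ge(1-\delta)^n/2$. Taking $\varphi=R_{A'}$ for $A'\in\mathcal G'$ gives
$$\mathbb E\Gamma^2\le(1+2\delta)^n+c_0^{-2n}\exp(-n^{1+\varepsilon/4})\le2(1+2\delta)^n .$$
The Paley–Zygmund inequality now yields $\mathbb P(\Gamma\ge e^{-2\delta n})\ge e^{-5\delta n}$.

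Apply the bounded differences inequality to the Hamming distance from $S$ to this event. Its mean is at most $n\sqrt{5\delta/2}$, and it is at most $3n\sqrt\delta$ with probability tending to one. Since $R_A\le1/c_0$, there is then a set $\mathcal E$ of at most $3n\sqrt\delta$ indices such that
$$\mathbb E_A\Big[\mathbf 1_{\mathcal G}\prod_{i\notin\mathcal E}R_A(Z_i)\Big]\ge c_0^{|\mathcal E|}e^{-2\delta n}=e^{-o(n)} .\tag{12}$$

**Step 5: The exceptional samples.** With probability tending to one, all $\|X_i\|\le n$, and every input is at least $n^{-3}$ from the span of any set of at most $d/2$ other inputs. Indeed, there are at most $n^{d/2+2}$ such choices, and each fails with probability at most $n^{-3d/2}$.

Split $\mathcal E$ into $O(1+|\mathcal E|/d)$ groups, each consisting of at most $d/2$ points with a common label $y$. For each group, choose $u$ orthogonal to its inputs, with $\|u\|\le n$ and $|u\cdot X_i|\ge n^{-5}$ for all other training inputs. A standard Gaussian vector in the orthogonal complement has these properties with positive probability.

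The function $yn^3(1-n^5|u\cdot x|)_+$ uses three ReLU units. It equals $yn^3$ on the group and vanishes on the other training inputs. Let $\chi$ be the sum of these functions. For $A\in\mathcal G$ we have $|T_A(X_i)|=O(n)$. So
$$f(x)=\theta(U^\top x)+T_A(x)+\chi(x)$$
classifies the samples in $\mathcal E$ correctly with margin at least one.

**Step 6: Prior probability.** Identify $\sqrt2A$ with $N$ rows of the first weight matrix, and leave these weights random. Set their biases to zero. Since $|u|=2u_+-u$, these units compute $T_A$ with the help of two more units and a bias in the next layer. The functions $\theta$ and $\chi$ need $O(1+|\mathcal E|/d)=o(k)$ further units.

If $H>1$, carry $f_+$ and $(-f)_+$ through two units in each later hidden layer. Let the two outputs be $f$ and $0$. Prescribe all incoming weights and biases of the units just described, including the outputs, except for $A$. The prescribed values may depend on $A$, and their number is
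$$O(k+d+|\mathcal E|)=O(n^{1-\varepsilon/16}).$$

By homogeneity, all prescribed standardized values can be placed in $[-1,1]$ at the cost of multiplying the output by a fixed negative power of $n$. This does not change the prediction. Apply Lemma 2 conditionally on the other parameters, with accuracy $1/n$ times the output scale. The last observation of Step 1 and (12) give
$$\Xi_n\ge e^{-o(n)}\,\mathbb E_A\Big[\mathbf 1_{\mathcal G}\prod_{i\notin\mathcal E}G(T_A(X_i),Z_i)\Big]\ge e^{-o(n)}\prod_{i=1}^ng(Z_i).$$
Since $\delta_0$ was arbitrary, the law of large numbers gives (5). ∎
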